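\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[inner=1.0in,outer=1.0in,bottom=1.0in,top=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ip}{\mathcal I_p}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The values of newform Dedekind sums of higher weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the newform Dedekind sum of any weight $k\geq 2$ in closed form modulo $2\Z[\chi_1,\chi_2]$, and show that its values satisfy no further congruence. This proves a conjecture of Tranbarger for the group generated by the values, and disproves it for the set of values. In weight three we settle the conjecture completely: for quadratic characters, the sum takes on $\Gamma_1(N)$ every value that the congruence allows, except for exactly one pair of characters, of level $48$.
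\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and statement of results}
Fix an integer $k\geq 2$ and primitive Dirichlet characters $\chi_1,\chi_2$ whose conductors $q_1,q_2$ exceed $1$ and which satisfy $\chi_1\chi_2(-1)=(-1)^k$. Put $N=q_1q_2$, $n=k-2$ and $\OO=\Z[\chi_1,\chi_2]$. We write $e(x)=\exp(2\pi ix)$, $\tau(\chi)$ for the Gauss sum, and $\chi_{-3},\chi_{-4},\chi_{\pm8},\chi_{12}$ for the quadratic characters with these discriminants. The Eisenstein series
\begin{equation*}
E_{\chi_1,\chi_2,k}(z)=2\sum_{l,m\geq1}\chi_1(l)\overline{\chi_2}(m)m^{k-1}e(lmz)
\end{equation*}
is a newform of weight $k$ on $\Gamma_0(N)$ with character $\psi=\chi_1\overline{\chi_2}$.

\begin{definition}
The \emph{Dedekind sum of weight $k$} is given, for $\gamma=\mat abcd\in\Gamma_0(N)$, by
\begin{equation*}
D(\gamma)=\tau(\overline{\chi_1})\int_\infty^{\gamma\infty}E_{\chi_1,\chi_2,k}(z)(a-cz)^{k-2}\,dz.
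\end{equation*}
\end{definition}

If $c\geq1$ and $B_j$ denotes the periodic Bernoulli function, then
\begin{equation}\label{eq:finite}
D(\gamma)=\frac{c^{k-2}}{k-1}\sum_{j\bmod c}\ \sum_{m\bmod q_1}\overline{\chi_2}(j)\overline{\chi_1}(m)B_1\Big(\frac jc\Big)B_{k-1}\Big(\frac m{q_1}+\frac{aj}c\Big).
\end{equation}
For $k=2$ this is the main theorem of Stucker, Vennos and Young \cite{SVY}. It was extended to all $k$ by Tranbarger \cite[Theorem 1.7]{Tr}, who works with $\widetilde S=(k-1)D$. Formula \eqref{eq:finite} does not reveal which numbers occur as values. For quadratic $\chi_1,\chi_2$, Tranbarger conjectured \cite[Conjecture 1.15]{Tr} that
\begin{equation}\label{eq:conj}
\widetilde S(\Gamma_1(N))=t\Z\quad\text{or}\quad\widetilde S(\Gamma_1(N))=\frac t{q_1}\Z,\qquad\text{for some divisor $t$ of $2k-2$}.
\end{equation}
For $k\geq3$ the function $D$ is no longer a homomorphism on $\Gamma_1(N)$, so there is no formal reason for its image to be a group.

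Our first result evaluates \eqref{eq:finite} modulo $2\OO$. Define the polynomials
\begin{equation*}
R(x)=\sum_{j=0}^n\binom njL(-j,\overline{\chi_1})L(j-n,\overline{\chi_2})x^j,\qquad P(x)=R(q_2x)-R(0).
\end{equation*}

\begin{theorem}\label{thm:cong}
Let $\gamma=\mat abcd\in\Gamma_0(N)$ with $a$ odd. Then
\begin{equation}\label{eq:cong0}
D(\gamma)\equiv\overline{\chi_1}(a)\big(a^{k-1}R(c/q_1)-\chi_2(a)R(0)\big)\pmod{2\OO}.
\end{equation}
For every $\gamma\in\Gamma_1(N)$,
\begin{equation}\label{eq:cong1}
D(\gamma)\equiv P(c/N)\pmod{2\OO}.
\end{equation}
\end{theorem}

The parity of $a$ is no restriction, since $a$ may be replaced by $a+c$. Our second result says that the modulus is optimal, even when $\gamma$ is confined to a congruence class.

\begin{theorem}\label{thm:dense}
Let $\gamma_0\in\Gamma_0(N)$, $\alpha\in\OO$ and $M\geq1$. There is a $\gamma\in\Gamma_0(N)$ with
\begin{equation*}
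\gamma\equiv\gamma_0\pmod M\qquad\text{and}\qquad D(\gamma)\equiv D(\gamma_0)+2\alpha\pmod{M\OO}.
\end{equation*}
\end{theorem}

Thus $\mathcal A=P(\Z)+2\OO$ is exactly the set of numbers that are values of $D$ on $\Gamma_1(N)$ to every modulus. One may ask whether they are all actual values. Our third result answers this in weight three, for the characters covered by \eqref{eq:conj}.

\begin{theorem}\label{thm:three}
Let $k=3$ and let $\chi_1,\chi_2$ be quadratic. If $(\chi_1,\chi_2)\neq(\chi_{12},\chi_{-4})$, then
\begin{equation*}
D(\Gamma_1(N))=\mathcal A=2\Z+q_2L(-1,\chi_1)L(0,\chi_2)\Z.
\end{equation*}
If $(\chi_1,\chi_2)=(\chi_{12},\chi_{-4})$, then $\mathcal A=2\Z$, but $D$ does not take the values $\pm2$ on $\Gamma_1(48)$.
\end{theorem}

\begin{corollary}\label{cor}
In every weight, $D(\Gamma_1(N))$ generates the group $2\OO+\sum_{m\in\Z}\Z P(m)$. This group is $2\OO$ if $q_1$ is not a prime power. For quadratic characters:
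\begin{enumerate}
\item[(i)] \eqref{eq:conj} holds for all $k$ if the image is replaced by the group it generates;
\item[(ii)] for $k=3$, \eqref{eq:conj} holds as stated if and only if $(\chi_1,\chi_2)\neq(\chi_{12},\chi_{-4})$;
\item[(iii)] for every $k\geq4$ with $k\not\equiv3\pmod6$, \eqref{eq:conj} fails for some pair.
\end{enumerate}
\end{corollary}

For $k\geq4$, and for $k=3$ with non-real characters, we do not decide whether $D(\Gamma_1(N))$ is all of $\mathcal A$.

Theorem \ref{thm:three} rests on the following observation. In weight three the periods define an affine action of $\Gamma_1(N)$ on a plane, and $D$ is one coordinate on an orbit. At a cusp where the Eisenstein series has a nonzero constant term, the stabilizer moves points along parabolas. The reflection symmetries of these parabolas preserve orbits on suitable congruence classes, and together with the group they produce translations, except in one case.

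The values of these sums have been studied mostly for $k=2$. There Majure \cite{Ma} showed that the image of $\Gamma_1(N)$ is a lattice, and Knight, Matos, Sefidi and Young \cite{KMSY} showed that it lies in $\gcd(q_1,q_2)^{-1}\OO$. In that weight Corollary \ref{cor} reduces to the equality $D(\Gamma_1(N))=2\OO$, which contains the conjectures recorded in \cite{KMSY}; our concern is with $k\geq3$. In higher weight, Tranbarger \cite[Theorem 1.17]{Tr} gave a criterion by which a containment for the image can be verified on a computer, one case at a time. For the values of the classical Dedekind sum, see L\"ageler \cite{La}.

Integrality of Eisenstein periods has also been studied in the language of modular symbols, by Stevens \cite{St1} in weight two and by Heumann and Vatsal \cite{HV} in higher weight. In level one it is the subject of Harder's theorem on denominators (see \cite{BS}). Several of our tools are classical. The formalism of Section \ref{sec:basic} is essentially that of Stevens \cite{St2}, and Lemma \ref{lem:recip} is a reciprocity law of the kind proved by Apostol \cite{Ap}. The use of bounded denominators to exclude roots of modular units follows Kubert and Lang \cite[Chapter 4]{KL}.

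Corollary \ref{cor} is deduced in Section \ref{sec:remarks}.

\section{Basic properties of $D$}\label{sec:basic}
Elements of $\Q^2$ are regarded as column vectors, and lattices have rank two. Let $\mathscr S_k$ be the space of functions $\varphi:\Q^2\to\C$ that are supported on a lattice, are periodic under a lattice, and satisfy $\varphi(0)=0$ and $\varphi(-v)=(-1)^k\varphi(v)$. For $\lambda,\mu\in\Q$ and sufficiently divisible $Q$, put
\begin{equation*}
\widehat\varphi(\lambda,\mu)=Q^{-2}\sum_{(x,y)\in(\Q/Q\Z)^2}\varphi(x,y)e(-\lambda x-\mu y),
\end{equation*}
and define
\begin{equation}\label{eq:Edef}
E_\varphi(z)=\frac{(k-1)!}{(-2\pi i)^k}\sum_{(\lambda,\mu)\neq(0,0)}\frac{\widehat\varphi(\lambda,\mu)}{(\lambda z+\mu)^k}.
\end{equation}
For $k=2$ the series is summed by Hecke's method. The non-holomorphic term is then a multiple of $\varphi(0)$, so it vanishes. Thus $E_\varphi$ is a holomorphic modular form of weight $k$ \cite{He}. If $\varphi$ is supported on $\Z^2$ and has period $Q$, the Lipschitz formula gives
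\begin{equation}\label{eq:Fourier}
E_\varphi(z)=a_0(\varphi)+\frac2Q\sum_{l,y\geq1}\ \sum_{x\bmod Q}\varphi(x,y)y^{k-1}e\Big(\frac{l(yz-x)}Q\Big).
\end{equation}
The constant $a_0(\varphi)$ comes from the terms with $\lambda=0$, so it is zero if $\varphi$ has mean zero on every horizontal line.

A matrix $g=\mat abcd$ acts on polynomials by $(gF)(X,Y)=F(aX+cY,bX+dY)$. Set $\omega_\varphi=E_\varphi(z)(Xz+Y)^n\,dz$. For $g\in GL_2^+(\Q)$ we have $\widehat{\varphi\circ g}((\lambda,\mu)g)=\det(g)\widehat\varphi(\lambda,\mu)$, and therefore
\begin{equation}\label{eq:equiv}
g^*\omega_\varphi=g\,\omega_{\varphi\circ g}.
\end{equation}

Let $U$ be the space of periodic functions $\phi:\Z\to\C$ with mean zero and $\phi(0)=0$. For $\phi\in U$ of period $Q$, the function $L(s,\phi)=\sum_{x\geq1}\phi(x)x^{-s}$ is entire, and
\begin{equation}\label{eq:Lvalue}
L(-j,\phi)=-\frac{Q^j}{j+1}\sum_{x\bmod Q}\phi(x)B_{j+1}(x/Q)\qquad(j\geq0).
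\end{equation}
This is zero if $\phi$ has parity $(-1)^j$. We identify $U\otimes U$ with the space of periodic functions on $\Z^2$ whose rows and columns all lie in $U$, extended by zero to $\Q^2$. Define a linear map $\varphi\mapsto G_\varphi$ on this space by
\begin{equation*}
G_{\varphi_1\otimes\varphi_2}(X,Y)=\sum_{j=0}^n\binom njL(-j,\varphi_1)L(j-n,\varphi_2)X^jY^{n-j}.
\end{equation*}

\begin{lemma}\label{lem:period}
If $\varphi\in\mathscr S_k\cap(U\otimes U)$, then $E_\varphi$ vanishes at the cusps $0$ and $\infty$, and $\int_0^{\infty}\omega_\varphi=G_\varphi$.
\end{lemma}

\begin{proof}
The vanishing follows from \eqref{eq:Fourier} and \eqref{eq:equiv}. We may assume that $\varphi=\varphi_1\otimes\varphi_2$, with factors of period $Q$ and parities $\epsilon$ and $(-1)^k\epsilon$. Put $\widehat\varphi_1(l)=Q^{-1}\sum_{x\bmod Q}\varphi_1(x)e(-lx/Q)$. Hurwitz's functional equation reads
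\begin{equation*}
L(1-s,\varphi_1)=(Q/2\pi)^s\Gamma(s)(e^{\pi is/2}+\epsilon e^{-\pi is/2})L(s,\widehat\varphi_1).
\end{equation*}
Integrating \eqref{eq:Fourier} termwise and continuing analytically, we get
\begin{equation*}
\int_0^{i\infty}E_\varphi(z)z^{s-1}dz=\frac{2L(1-s,\varphi_1)L(s-k+1,\varphi_2)}{1+\epsilon e^{-\pi is}}.
\end{equation*}
Take $s=j+1$ with $0\leq j\leq n$. If $\epsilon=(-1)^{j+1}$, the denominator is $2$. Otherwise the denominator has a simple zero and both $L$-factors vanish. In either case the value is $L(-j,\varphi_1)L(j-n,\varphi_2)$.
\end{proof}

For a root of unity $\xi$, write $\phi^\xi(x)=\phi(x)\xi^x$. If $\phi\in U$ and the order of $\xi$ is prime to a period of $\phi$, then $\phi^\xi\in U$.

\begin{lemma}\label{lem:recip}
Let $\varphi=\varphi_1\otimes\varphi_2\in\mathscr S_k$, where $\varphi_1,\varphi_2\in U$ have periods $Q_1,Q_2$. Let $a>0$ and $c$ be integers with $Q_2\mid c$ and $\gcd(a,cQ_1)=1$. Suppose that $\varphi_2(y)=\nu\varphi_2(ay)$ for a constant $\nu$. Then
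\begin{equation*}
\int_\infty^{a/c}\omega_\varphi=\frac\nu a\sum_{\xi^a=1}G_\xi\Big(X+\frac caY,\frac Ya\Big)-G_\varphi(X,Y),\qquad\text{where}\quad G_\xi=G_{\varphi_1^{\xi^c}\otimes\varphi_2^\xi}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $g=\mat10{c/a}{1/a}$, so that $g0=0$ and $g\infty=a/c$. The function $\varphi\circ g$ is supported on the points $(x,y)\in\Z^2$ with $a\mid cx+y$, where it equals $\nu\varphi(x,y)$. Hence
\begin{equation*}
\varphi\circ g=\frac\nu a\sum_{\xi^a=1}\varphi_1^{\xi^c}\otimes\varphi_2^\xi\in U\otimes U.
\end{equation*}
By \eqref{eq:equiv} and Lemma \ref{lem:period}, the integral equals $gG_{\varphi\circ g}-G_\varphi$.
\end{proof}

\noindent\textbf{Remark.} Suppose that $\varphi$ takes values in a number field $K$. By \eqref{eq:Lvalue}, the coefficients of $gG_{\varphi\circ g}-G_\varphi$ are rational linear combinations of these values, so they lie in $K$. If $\lambda:K\to\Q$ is $\Q$-linear, the same formula holds for $\lambda\circ\varphi$, so the integral commutes with $\lambda$.

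\medskip
Now put $\varphi_0=\overline{\chi_1}\otimes\overline{\chi_2}$. By \eqref{eq:Fourier},
\begin{equation}\label{eq:E0}
q_1E_{\varphi_0}(q_1z)=\chi_1(-1)\tau(\overline{\chi_1})E_{\chi_1,\chi_2,k}(z).
\end{equation}
For $\gamma=\mat abcd\in\Gamma_0(N)$ let $\psi(\gamma)=\psi(d)$ and $\widetilde\gamma=\mat a{q_1b}{c/q_1}d$, and write
\begin{equation*}
\Psi(\widetilde\gamma)=\int_\infty^{\widetilde\gamma\infty}\omega_{\varphi_0}=\sum_{j=0}^n\binom nj\Psi_j(\widetilde\gamma)X^jY^{n-j}.
\end{equation*}
The coefficients lie in $\Q(\chi_1,\chi_2)$, whose ring of integers is $\OO$. Since $\varphi_0\circ\widetilde\gamma=\psi(\gamma)\varphi_0$, equation \eqref{eq:equiv} gives
\begin{equation}\label{eq:cocycle}
\Psi(\widetilde\gamma_1\widetilde\gamma_2)=\Psi(\widetilde\gamma_1)+\psi(\gamma_1)\widetilde\gamma_1\Psi(\widetilde\gamma_2).
\end{equation}
As $\Gamma_0(N)$ is finitely generated, the values of $\Psi$ have a common denominator. From \eqref{eq:E0} and \eqref{eq:cocycle},
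\begin{equation}\label{eq:DPsi}
D(\gamma)=\chi_1(-1)\Psi(\widetilde\gamma)(-c/q_1,a)=-\chi_1(-1)\psi(\gamma)\Psi_0(\widetilde\gamma^{-1}).
\end{equation}
In particular, $D(\gamma)$ is determined by the first column of $\gamma$, and also by its bottom row. We write $\Gamma=\{\widetilde\gamma:\gamma\in\Gamma_1(N)\}$. This group contains $\Gamma(N)$.

\section{Proof of Theorem \ref{thm:cong}}
We work one prime at a time. Let $\Ip$ be the ring of algebraic numbers that are integral at all primes above $p$. For $\phi\in U$ of period $Q$, put
\begin{equation*}
f_\phi(T)=\sum_{x\geq1}\phi(x)T^x=\frac{\sum_{x=1}^Q\phi(x)T^x}{1-T^Q},\qquad\theta=T\frac d{dT}.
\end{equation*}
If the order of $\xi$ is prime to $Q$, the Mellin transform of $f_\phi(\xi e^{-t})$ shows that $L(-j,\phi^\xi)=(\theta^jf_\phi)(\xi)$.

\begin{lemma}\label{lem:twist}
Let $\phi\in U$ have period $Q$, parity $\epsilon$, and algebraic integer values. Let $\xi\neq1$ have order prime to $pQ$. Then
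\begin{equation*}
L(-j,\phi^\xi)\in\Ip\qquad\text{and}\qquad L(-j,\phi^{1/\xi})=(-1)^{j+1}\epsilon L(-j,\phi^\xi).
\end{equation*}
If $\phi_*\in U$ has period $Q$ and $\phi_*(x)\equiv x^j\phi(x)\pmod m$ for all $x$, then $L(0,\phi_*^\xi)\equiv L(-j,\phi^\xi)\pmod{m\Ip}$.
\end{lemma}

\begin{proof}
The number $1-\xi^Q$ is a unit of $\Ip$, and $f_\phi(1/T)=-\epsilon f_\phi(T)$. This gives the first two claims. For the last, note that $(1-T^Q)^{j+1}(f_{\phi_*}-\theta^jf_\phi)$ is a polynomial whose coefficients are divisible by $m$.
\end{proof}

Consider Lemma \ref{lem:recip} for $\varphi=\varphi_0$, with $a$ odd and prime to $p$. Lemma \ref{lem:twist} shows that the terms for $\xi$ and $1/\xi$ are equal and $p$-integral when $\xi\neq1$. Therefore
\begin{equation}\label{eq:pairing}
\sum_{\xi^a=1,\ \xi\neq1}L(-j,\overline{\chi_1}^{\,\xi^c})L(j-n,\overline{\chi_2}^{\,\xi})\in2\Ip\qquad(0\leq j\leq n).
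\end{equation}

The next lemma is classical (see \cite{Ca}), and we include the short proof.

\begin{lemma}\label{lem:bern}
Let $\chi$ be primitive of conductor $q>1$. If $q$ is not a power of $p$, then $L(0,\chi)\in\Ip$, and $L(-j,\chi)\in2\Ip$ for $j\geq1$. If $p\mid q$, then $q(j+1)L(-j,\chi)\in2\Ip$ for $j\geq0$.
\end{lemma}

\begin{proof}
By primitivity, the denominator of $f_\chi$ can be taken to be the cyclotomic polynomial $\Phi_q$. If $q$ is not a power of $p$, then $p\nmid\Phi_q(1)$, so $f_\chi\in\Ip[[T-1]]$. The operator $\theta^2-\theta=T^2d^2/dT^2$ maps this ring into $2\Ip[[T-1]]$. Hence $L(-j,\chi)\equiv L(-j-1,\chi)\pmod{2\Ip}$ for $j\geq1$, and one of these two values is zero.

For odd $l>0$ prime to $pq$, Lemma \ref{lem:twist} gives
\begin{equation}\label{eq:smooth}
(\chi(l)l^{j+1}-1)L(-j,\chi)=\sum_{\xi^l=1,\ \xi\neq1}L(-j,\chi^\xi)\in2\Ip.
\end{equation}
If $p\mid q$, take $l=1+\operatorname{lcm}(2,q)$. An even conductor is divisible by $4$, so $l^{j+1}-1$ and $q(j+1)$ have the same $p$-adic valuation.
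\end{proof}

\begin{lemma}\label{lem:P}
If $q_1$ is not a power of $p$, then $P\in2\Ip[x]$. In all cases $(k-1)q_1P\in2\OO[x]$.
\end{lemma}

\begin{proof}
Let $1\leq j\leq n$ and $j'=n-j$, and put $\alpha=L(-j,\overline{\chi_1})$ and $\beta=L(-j',\overline{\chi_2})$. The coefficient of $x^j$ in $P$ is $t=\binom njq_2^j\alpha\beta$. We use Lemma \ref{lem:bern} throughout.

First, $\binom njq_2^j\beta\in\Ip$. This is clear if $p\nmid q_2$. If $p\mid q_2$, it follows from
\begin{equation*}
\binom njq_2^j\beta=\binom n{j-1}\frac{q_2^{j-1}}j\cdot q_2(j'+1)\beta.
\end{equation*}
This proves the first claim. For the second we may suppose that $p\mid q_1$. We have
\begin{equation*}
(k-1)q_1t=\binom{n+1}{j+1}q_1(j+1)\alpha\cdot q_2^j\beta=\binom{n+1}j\frac{q_2^{j-1}}{j+1}\cdot q_1(j+1)\alpha\cdot q_2(j'+1)\beta.
\end{equation*}
If $p\nmid q_2$, the middle expression lies in $2\Ip$. If $p\mid q_2$, the last one does, because $2p^{j-1}/(j+1)\in\Ip$.
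\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cong}]
By parity, $R(-x)=-\chi_1(-1)R(x)$. If $c=0$, both sides of \eqref{eq:cong0} vanish. Suppose that $c\neq0$, and fix $p$. We may change $d$ modulo $c$ so that it is positive and prime to $2p$. Apply Lemma \ref{lem:recip} and \eqref{eq:pairing} to the first column $(d,-c/q_1)$ of $\widetilde\gamma^{-1}$. Since $G_{\varphi_0}(x,1)=R(x)$, we get
\begin{equation*}
\Psi_0(\widetilde\gamma^{-1})\equiv\chi_2(d)d^{1-k}R(-c/q_1)-R(0)\pmod{2\Ip}.
\end{equation*}
Hence, by \eqref{eq:DPsi},
\begin{equation*}
D(\gamma)\equiv\overline{\chi_1}(a)\big(d^{1-k}R(c/q_1)-\chi_2(a)R(0)\big)\pmod{2\Ip}.
\end{equation*}
If $p\nmid a$, we can choose $d$ with $ad\equiv1\pmod{2cp^r}$ for $r$ as large as we like, and then $d^{1-k}$ may be replaced by $a^{k-1}$. If $p\mid a$, then $p\nmid2N$ and $R\in\Ip[x]=2\Ip[x]$, so the replacement is again allowed. This proves \eqref{eq:cong0}.

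Let $\gamma\in\Gamma_1(N)$. Replacing $a$ by $a+c$ if necessary, we may take $a$ odd. The right sides of \eqref{eq:cong0} and \eqref{eq:cong1} differ by $(a^{k-1}-1)(P(c/N)+R(0))$. For $p\nmid N$ this lies in $2\Ip$ because $a$ is odd. For $p\mid N$ we have $a^{k-1}-1\in(k-1)N\Ip$. We conclude by Lemma \ref{lem:P} and
\begin{equation*}
(k-1)NR(0)=q_1L(0,\overline{\chi_1})\cdot q_2(n+1)L(-n,\overline{\chi_2})\in2\Ip.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{thm:dense}}
We prove a statement about every coefficient of $\Psi$, since this is needed in the next section.

\begin{proposition}\label{prop:onto}
Let $0\leq j\leq n$ and $m\geq1$. For all sufficiently divisible $M$, the function $\Psi_j$ maps $\Gamma(M)$ into $2\OO$ and induces a surjective homomorphism $\Gamma(M)\to2\OO/2m\OO$.
\end{proposition}

Fix $j$, and put $\eta_1(x)=x^j\overline{\chi_1}(x)$ and $\eta_2(y)=y^{n-j}\overline{\chi_2}(y)$. These two functions have the same parity. The first step is to lower the weight.

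\begin{lemma}\label{lem:lower}
There are $\OO$-valued $\varphi_1,\varphi_2\in U$, congruent to $\eta_1,\eta_2$ modulo $2m\OO$, such that $\varphi=\varphi_1\otimes\varphi_2$ lies in $\mathscr S_2$. For sufficiently divisible $M$ and all $g\in\Gamma(M)$, we have $\Psi_j(g)\in2\OO$ and
\begin{equation}\label{eq:lower}
\Psi_j(g)\equiv\int_\infty^{g\infty}E_\varphi(z)\,dz\pmod{2m\OO},
\end{equation}
where $E_\varphi$ is formed in weight two.
\end{lemma}

\begin{proof}
Let $Q=4mN$, and let $\phi$ be the function of period $Q$ that agrees with $\eta_1$ on $[-Q/2,Q/2]$. If $\phi$ is odd, take $\varphi_1=\phi$. If it is even, form $\varphi_1$ by subtracting $2m\sum_{0<x<Q/2}\phi(x)$ from its values at the integers congruent to $\pm1$ modulo $2mQ$. This makes the mean zero. Define $\varphi_2$ in the same way.

Let $g=\mat abcd\in\Gamma(M)$ and let $p$ be any prime. Left multiplication by a power of $\mat1M01$ changes neither side of \eqref{eq:lower} modulo $2m\OO$, because the values of $\Psi$ have a common denominator. So we may assume that $a>0$ and $p\nmid a$. Apply Lemma \ref{lem:recip} to $\varphi_0$ and to $\varphi$, with $\nu=1$. Since $(a,c)\equiv(1,0)\pmod M$, the term $\xi=1$ cancels the last term of that lemma modulo $2m\Ip$, once $M$ is divisible by a suitable integer independent of $g$ and $p$. The other terms are $p$-integral. Thus, modulo $2m\Ip$, the two sides of \eqref{eq:lower} are
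\begin{equation*}
\sum_{\xi^a=1,\ \xi\neq1}L(-j,\overline{\chi_1}^{\,\xi^c})L(j-n,\overline{\chi_2}^{\,\xi})\qquad\text{and}\qquad\sum_{\xi^a=1,\ \xi\neq1}L(0,\varphi_1^{\xi^c})L(0,\varphi_2^\xi).
\end{equation*}
These are congruent modulo $2m\Ip$ by Lemma \ref{lem:twist}, and the first lies in $2\Ip$ by \eqref{eq:pairing}.
\end{proof}

For a function $f:\Z^2\to\Z$ of period $Q$ in the first variable, define
\begin{equation*}
\Pi_f=\prod_{y\geq1}\ \prod_{x\bmod Q}\Big(1-e\Big(\frac{yz-x}Q\Big)\Big)^{f(x,y)}.
\end{equation*}
This formal series in fractional powers of $e(z)$ does not depend on the choice of $Q$. Call $f$ \emph{$p$-trivial} if the $p$th root of $\Pi_f$ with constant term $1$ has algebraic integer coefficients. The $p$-trivial functions form a group containing all multiples of $p$, so the notion makes sense for $\F_p$-valued functions. By Galois conjugation, it is preserved by $f(x,y)\mapsto f(tx,y)$ when $\gcd(t,Q)=1$.

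\begin{lemma}\label{lem:root}
If $\lambda\in\Hom(\OO,\F_p)$ is nonzero, then $\lambda(\eta_1(x)\eta_2(y))$ is not $p$-trivial.
\end{lemma}

\begin{proof}
The set $W$ of those $\lambda$ for which this function is $p$-trivial is a group. The substitutions $x\mapsto tx$ with $\gcd(t,pq_1)=1$ show that it is a $\Z[\chi_1]$-module. Suppose that $W\neq0$. Then some nonzero $\lambda\in W$ is killed by a maximal ideal $\mathfrak p$ of $\Z[\chi_1]$. Let $\F=\Z[\chi_1]/\mathfrak p$, let $\eta:\Z\to\F$ be the reduction of $\eta_1$, and let $Q$ be the least period of $\eta$. Our function is $\lambda_y(\eta(x))$, where $\lambda_y\in\Hom(\F,\F_p)$ is given by $\lambda_y(u)=\lambda(u\eta_2(y))$. Let $f$ be its lift with values in $\{0,\dots,p-1\}$.

The $\eta_2(y)$ generate $\OO/p\OO$ over $\Z[\chi_1]$, so there is a least $y\geq1$ with $\lambda_y\neq0$. The coefficient of $e(yz/Q)$ in $\Pi_f^{1/p}$ is $-p^{-1}\sum_{x\bmod Q}f(x,y)e(-x/Q)$. This number and its conjugates are integral. Hence, for every $t$ prime to $pq_1$,
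\begin{equation*}
\Phi_Q(T)\quad\text{divides}\quad\sum_{x=0}^{Q-1}\lambda_y(\eta(t)\eta(x))T^x\quad\text{in }\F_p[T].
\end{equation*}
Now $T^Q-1$ divides $\Phi_Q(T)\prod_{l}(1-T^{Q/l})$, where $l$ runs over the primes dividing $Q$. So if $\nabla$ is the product of the difference operators with steps $Q/l$, then $\lambda_y(\eta(t)\nabla\eta(x))=0$ for all $x$. The $\eta(t)$ span $\F$ over $\F_p$, and therefore $\nabla\eta=0$.

On the other hand, $\eta$ is completely multiplicative, so it is a product of functions on the prime power components of $\Z/Q\Z$. The difference operator with step $Q/l$ acts only on the factor at $l$, and it does not kill that factor, since $Q$ is minimal. Thus $\nabla\eta\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:onto}]
The right side of \eqref{eq:lower} is a homomorphism on $\Gamma(M)$, so only surjectivity remains. If it fails, there are a prime $p\mid m$ and an additive map $\lambda:\OO\to\Z$, nonzero modulo $p$, with $\lambda(\frac12\Psi_j(g))\equiv0\pmod p$ on $\Gamma(M)$. Put $f=\lambda\circ\varphi\in\mathscr S_2$. By \eqref{eq:lower} and the remark after Lemma \ref{lem:recip}, the periods of $E_f$ on $\Gamma(M)$ lie in $2p\Z$. Therefore
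\begin{equation*}
h(z)=\exp\Big(-\frac{\pi i}p\int_\infty^zE_f(w)\,dw\Big)
\end{equation*}
is invariant under $\Gamma(M)$. It is meromorphic at the cusps, since $E_f$ is holomorphic there. By \eqref{eq:Fourier} its expansion is $\Pi_f^{1/p}$, which has coefficients in a cyclotomic field.

For large $r$, the product of $h$ with the $r$th power of the discriminant function is a cusp form on $\Gamma(M)$. The space of such forms has a basis with Fourier coefficients in $\Z$ \cite[Theorem 3.52]{Sh}. Hence the coefficients of $h$ have bounded denominators. At each prime ideal, the least valuation of the coefficients of such a series is additive under multiplication, by Gauss's lemma. Since $h^p=\Pi_f$ has integral coefficients, so does $h$. This contradicts Lemma \ref{lem:root}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $M'$ be sufficiently divisible. For $g\in\Gamma(M')$, define $\gamma$ by $\widetilde\gamma^{-1}=g\widetilde\gamma_0^{-1}$. Then $\gamma\equiv\gamma_0\pmod{MN}$, and \eqref{eq:cocycle} and \eqref{eq:DPsi} give
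\begin{equation*}
D(\gamma)\equiv D(\gamma_0)-\chi_1(-1)\psi(\gamma_0)\Psi_0(g)\pmod{M\OO}.
\end{equation*}
Now apply Proposition \ref{prop:onto} with $j=0$ and $m=M$.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}
In this section $k=3$ and the characters are quadratic, so they have opposite parity. We identify $xX+yY$ with the vector $(x,y)$; matrices then act in the usual way. By \eqref{eq:cocycle},
\begin{equation*}
g*w=gw+\Psi(g)
\end{equation*}
defines an affine action of $\Gamma$ on $\Q^2$. Let $\Omega=\Psi(\Gamma)$ be the orbit of the origin. By \eqref{eq:DPsi}, $D(\Gamma_1(N))$ is the set of second coordinates of $-\chi_1(-1)\Omega$.

Suppose that $\Omega$ contains a coset of a lattice, which we may take to be $M\Z^2$. Applying $\Gamma$ gives $\Omega+M\Z^2=\Omega$. Then $D(\Gamma_1(N))$ is a union of classes modulo $M$, so it equals $\mathcal A$ by Theorems \ref{thm:cong} and \ref{thm:dense}. Since $P(x)=q_2L(-1,\chi_1)L(0,\chi_2)x$, the first part of Theorem \ref{thm:three} follows from the next result.

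\begin{proposition}\label{prop:coset}
If $(\chi_1,\chi_2)\neq(\chi_{12},\chi_{-4})$, then $\Omega$ contains a coset of a lattice.
\end{proposition}

\subsection{Constant terms}
For nonzero $v\in\Q^2$ and $t\in\Q$, let $u_v^t$ be the linear map $w\mapsto w+t\det(v,w)v$. Choose $\sigma\in SL_2(\Q)$ with first column $v$, so that $u_v^t=\sigma\mat1t01\sigma^{-1}$. Let $\rho(v)$ be the constant term of $E_{\varphi_0\circ\sigma}$. We claim that
\begin{equation}\label{eq:rho}
\det(v,u_v^t*w-w)=t\rho(v)\qquad\text{for }u_v^t\in\Gamma,\ w\in\Q^2.
\end{equation}
Indeed, $\det(v,\cdot)$ kills the image of $u_v^t-1$. So we may take $w=0$ and move the base point of the integral defining $\Psi$ to a point $\sigma z$ of the upper half-plane. By \eqref{eq:equiv}, the left side becomes the integral of $E_{\varphi_0\circ\sigma}$ from $z$ to $z+t$, which is $t\rho(v)$. It follows from \eqref{eq:rho} that $\rho$ is rational-valued and homogeneous of degree $3$.

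The transform $\widehat\varphi_0$ is supported on the points $(l/q_1,m/q_2)$ with $l,m\in\Z$, where it equals $N^{-1}\tau(\chi_1)\tau(\chi_2)\chi_1(-l)\chi_2(-m)$. Hence \eqref{eq:Edef} becomes
\begin{equation}\label{eq:kappa}
E_{\varphi_0}(z)=\frac\kappa2\sum_{\gcd(x,y)=1}\frac{\chi_2(x)\chi_1(y)}{(q_1x-q_2yz)^3},\qquad|\kappa|=\frac{N^{5/2}L(3,\chi_1\chi_2)}{2\pi^3},
\end{equation}
where $\chi_1\chi_2$ is taken modulo $N$. Reading off the constant terms, we find
\begin{equation*}
\rho(q_1x,q_2y)=\kappa\chi_2(x)\chi_1(y)\qquad\text{for coprime integers }x,y.
\end{equation*}
By homogeneity, $|\rho(v)|=|\kappa|$ exactly when $v$ belongs to
\begin{equation*}
\mathcal V=\{(q_1x,q_2y):\gcd(x,y)=\gcd(x,q_2)=\gcd(y,q_1)=1\}.
\end{equation*}

Put $q_0=\gcd(q_1,q_2)$ and $\delta=\gcd(2,q_0)$, and let $N_0$ be the product of the primes dividing $N$. The set $\mathcal V$ contains $(q_1,\pm q_2)$. It contains $(2q_1,q_2)$ if $q_2$ is odd, and $(q_1,2q_2)$ if $q_1$ is odd. So its $\Z$-span contains $(\delta q_1,0)$ and $(0,\delta q_2)$.

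\begin{lemma}\label{lem:width}
If $v\in\mathcal V$ and $\rho\circ u_v^t=\rho$, then $\delta Nt\in N_0\Z$.
\end{lemma}

\begin{proof}
Let $v'\in\mathcal V$ and $s=t\det(v,v')$. Then $v'+msv\in\mathcal V$ for all $m\in\Z$. This forces $s$ to be an integer. It also forces every prime dividing $N$ to divide $s$, since otherwise one of the last two conditions defining $\mathcal V$ would fail for some $m$. Thus $t\det(v,\cdot)$ takes values in $N_0\Z$ on the span of $\mathcal V$. On that span, $\det(v,\cdot)$ takes the value $\delta N$.
\end{proof}

\subsection{Reflections of parabolas}
Fix $v\in\mathcal V$, and $h>0$ with $u_v^h\in\Gamma$. In this paragraph and the next lemma, $(x,y)$ are the coordinates of $w$ in a rational basis $v,v'$ with $\det(v,v')=1$. Thus $y=\det(v,w)$. By \eqref{eq:rho} there is a $y_*\in\Q$ such that the action of $u_v^h$ is the member $F_h$ of the one-parameter group
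\begin{equation*}
F_t(x,y)=\big(x+t(y-y_*)+\tfrac12\rho(v)t^2,\ y+\rho(v)t\big).
\end{equation*}
Given $w_0=(x_0,y_0)\in\Q^2$, we let the time depend on the point, and define
\begin{equation}\label{eq:reflection}
r_{v,w_0}(x,y)=F_{-2(y-y_0)/\rho(v)}(x,y)=\Big(x-\frac{2(y_0-y_*)(y-y_0)}{\rho(v)},\ 2y_0-y\Big).
\end{equation}
The quadratic terms have cancelled, so this is an affine involution. It sends $F_t(w_0)$ to $F_{-t}(w_0)$. Its linear part $A_{v,w_0}$ fixes $v$ and has determinant $-1$, and
\begin{equation}\label{eq:product}
A_{v,w_0}A_{v,0}=u_v^t,\qquad t=2\det(v,w_0)/\rho(v).
\end{equation}

\begin{lemma}\label{lem:dichotomy}
If $\Omega$ contains no coset of a lattice, then $\rho\circ A_{v,w_0}=\rho$ for all $v\in\mathcal V$ and $w_0\in\Omega$.
\end{lemma}

\begin{proof}
Write $r=r_{v,w_0}$ and $A=A_{v,w_0}$. Choose an $A$-stable lattice $\Lambda\subset\Q^2$ on which $\det(v,\cdot)$ takes values in $h\rho(v)\Z$. Then $r$ preserves $w_0+\Lambda$. On this coset the time in \eqref{eq:reflection} is a multiple of $h$, so $r$ sends each of its points to a point in the same $\Gamma$-orbit.

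The stabilizer $\Gamma'$ of $w_0+\Lambda$ has finite index in $\Gamma$, because $\Gamma$ acts on the finite set $M^{-1}\Z^2/M\Z^2$ for sufficiently divisible $M$. Let $H$ be the group of affine maps generated by $r$ and $\Gamma'$. By construction, $Hw_0\subset\Omega$. If $H$ contained a nonzero translation, then conjugation by $\Gamma'$ would give a lattice of translations, and $\Omega$ would contain a coset. So $H$ contains no such translation, and its elements are determined by their linear parts.

Let $v_1\in\Q^2$ be nonzero. For sufficiently divisible $t$, both $u_{v_1}^t$ and $Au_{v_1}^tA=u_{Av_1}^{-t}$ lie in $\Gamma'$. Comparing linear parts in $H$ gives $u_{Av_1}^{-t}*r(w)=r(u_{v_1}^t*w)$, and so
\begin{equation*}
u_{Av_1}^{-t}*r(w)-r(w)=A(u_{v_1}^t*w-w).
\end{equation*}
Applying $\det(Av_1,\cdot)$ and using \eqref{eq:rho}, we obtain $-t\rho(Av_1)=-t\rho(v_1)$.
\end{proof}

For level $48$ we need a slightly larger group. Let $\Gamma^*$ be the group of $A\in GL_2(\Z)$ with $\varphi_0\circ A=\det(A)\varphi_0$. Its elements of determinant $-1$ act on the upper half-plane by $z\mapsto A\overline z$. Put $J(z)=\operatorname{Re}\int_\infty^z\omega_{\varphi_0}$, where $z$ is in the upper half-plane or is a cusp at which $E_{\varphi_0}$ vanishes.

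\begin{lemma}\label{lem:extend}
The formula $A*w=Aw+J(A\infty)$ extends the action of $\Gamma$ to an action of $\Gamma^*$ on $\mathbb R^2$, and $J(Az)=A*J(z)$.
\end{lemma}

\begin{proof}
It is enough to show that each $A\in\Gamma^*$ pulls $\operatorname{Re}\omega_{\varphi_0}$ back to $A\operatorname{Re}\omega_{\varphi_0}$. For $\det A=1$ this is \eqref{eq:equiv}. For the element $A=\chi_1(-1)\mat100{-1}$ of $\Gamma^*$, it follows from $E_{\varphi_0}(-\overline z)=\chi_1(-1)\overline{E_{\varphi_0}(z)}$, which is a consequence of \eqref{eq:E0}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coset}]
Suppose that $\Omega$ contains no coset of a lattice. By Lemmas \ref{lem:width} and \ref{lem:dichotomy} and \eqref{eq:product},
\begin{equation*}
2\delta N\det(v,w)\in\kappa N_0\Z\qquad(v\in\mathcal V,\ w\in\Omega).
\end{equation*}
By linearity this also holds for $v=(\delta q_1,0)$ and $v=(0,\delta q_2)$. By Proposition \ref{prop:onto}, the values of either coordinate on $\Omega$ generate a group containing $2$. Therefore
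\begin{equation}\label{eq:div}
\frac{4\delta^2Nq_0}{\kappa N_0}\in\Z.
\end{equation}
Put $\ell=\operatorname{lcm}(q_1,q_2)=N/q_0$. From \eqref{eq:div}, \eqref{eq:kappa} and $L(3,\chi_1\chi_2)\geq1/\zeta(3)$, we get
\begin{equation}\label{eq:size}
\ell^{3/2}q_0^{1/2}N_0\leq8\pi^3\zeta(3)\delta^2<300\,\delta^2.
\end{equation}

The number $\ell$ is $1$, $4$ or $8$ times an odd squarefree number. If $\delta=1$, then $\ell$ is not a prime power, since the parities are opposite. Either $\ell\geq15$ and the left side of \eqref{eq:size} exceeds $348$, or $\{q_1,q_2\}=\{3,12\}$ and it equals $432$. Hence $\delta=2$ and $q_0\geq4$. The left side then exceeds $1700$ for $\ell=20$ and $1400$ for $\ell\geq24$. So $\ell\leq12$, which leaves three unordered pairs.

\emph{The pair $\{\chi_{-4},\chi_8\}$.} Since $L(3,\chi_{-8})=3\pi^3/(64\sqrt2)$, we have $|\kappa|=96$. The number in \eqref{eq:div} is $\pm32/3$, a contradiction.

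\emph{The pair $\{\chi_{-8},\chi_8\}$.} Take $v=(8,8)$. The map $A_{v,0}$ sends $(8,-8)$ to $8(s-1,s+1)$ for some $s\in\Q$. It preserves $\rho$, so $s$ is an even integer and $\chi_2(s-1)\chi_1(s+1)=\chi_1(-1)$. But both characters change sign under $x\mapsto x+4$, so the left side equals $-\chi_1(-1)$ for every even $s$.

\emph{The pair $\{\chi_{-4},\chi_{12}\}$.} By hypothesis $\chi_1=\chi_{-4}$. Since $L(3,\chi_{-3})=4\pi^3/(81\sqrt3)$ and the extra Euler factor is $9/8$, we have $|\kappa|=256$. Also
\begin{equation}\label{eq:values}
L(0,\chi_{-4})=\tfrac12,\qquad L(-1,\chi_{12})=-2.
\end{equation}
Lemma \ref{lem:period} therefore gives $w_0:=J(0)=(0,1)$. The matrix $A=\mat106{-1}$ lies in $\Gamma^*$, and it fixes the vector $v=(4,12)\in\mathcal V$ and the cusp $0$. It preserves $\rho$, because $\chi_{-4}(2x-y)=\chi_{-4}(y)$ for odd $x$. By Lemma \ref{lem:extend}, its affine action sends $u_v^{hm}*w_0$ to $u_v^{-hm}*w_0$ for all $m\in\Z$. The map $r_{v,w_0}$ does the same, and these points are not collinear, so $A=A_{v,w_0}$. By \eqref{eq:product} and Lemma \ref{lem:dichotomy} applied to the origin, $u_v^t$ preserves $\rho$ for $t=\pm1/32$. This contradicts Lemma \ref{lem:width}, since $\delta Nt=\pm3$ and $N_0=6$.
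\end{proof}

\subsection{The exceptional pair}
Let $(\chi_1,\chi_2)=(\chi_{12},\chi_{-4})$. By \eqref{eq:values}, $P(x)=-4x$ and $\mathcal A=2\Z$. It remains to show that no point of $\Omega$ has second coordinate $\pm2$.

A check modulo $12$ shows that $\Gamma^*$ contains
\begin{equation*}
A_1=\mat100{-1},\qquad A_2=\mat{-1}0{-2}1,\qquad A_3=\mat2{-3}1{-2},\qquad A_4=\mat{-1}601.
\end{equation*}
These are the reflections in the sides of the ideal quadrilateral with vertices $\infty,0,1,3$. We compute their affine actions. The maps $A_1$ and $A_4$ fix $\infty$. The map $A_2$ fixes the cusp $0$, and $J(0)=(1,0)$ by Lemma \ref{lem:period}. For $A_3$ we need $J(2)$. Let $g=\mat1201$ and $\phi(x)=\chi_{-4}(x)\cos(2\pi x/3)$. Then $L(0,\phi)=-1$ and
\begin{equation*}
(\varphi_0\circ g)(x,y)=-\chi_{-4}(xy)\chi_{-3}(x-y)=\phi(x)\chi_{12}(y)-\chi_{12}(x)\phi(y).
\end{equation*}
Hence $J(2)=-gG_{\varphi_0\circ g}=-g(-2,2)=(-2,-2)$. In summary,
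\begin{equation}\label{eq:four}
\begin{aligned}
A_1*(x,y)&=(x,-y),&A_2*(x,y)&=(2-x,\ y-2x+2),\\
A_3*(x,y)&=(2x-3y-2,\ x-2y-2),\quad&A_4*(x,y)&=(6y-x,\ y).
\end{aligned}
\end{equation}

The linear maps $A_j$ preserve the set of integer vectors $(a,c)$ with $3\nmid a$ and $a+c$ odd. Define the \emph{type} of such a vector to be
\begin{equation*}
(\mu,\nu)=\big((-1)^c,\ \chi_{-3}(a)\chi_{-4}(a+c)\big).
\end{equation*}
Opposite vectors have the same type. The maps $A_1,A_2,A_3,A_4$ act on types by the involutions that send $(\mu,\nu)$ to
\begin{equation*}
(\mu,\mu\nu),\qquad(\mu,-\nu),\qquad(-\mu,\nu),\qquad(\mu,\nu),
\end{equation*}
respectively. Let $\Omega^*$ be the orbit of the origin under the group generated by \eqref{eq:four}.

\begin{lemma}\label{lem:tree}
One can assign types to the points of $\Omega^*$, equivariantly for $A_1,\dots,A_4$, so that the origin has type $(1,1)$. The points $(6,2)$ and $(-6,-2)$ are not in $\Omega^*$.
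\end{lemma}

\begin{proof}
The maps \eqref{eq:four} preserve $\Lambda=\{(x,y)\in2\Z^2:x\equiv y\pmod4\}$. Put
\begin{gather*}
H_1=y(x-1),\qquad H_2=(x-1)(x-y-1),\\
H_3=(x-y-1)(x-3y-2),\qquad H_4=y(3y-x).
\end{gather*}
Then $H_j(A_j*w)=-H_j(w)$. At each point of $\Lambda$, at most one $H_j$ is negative. Indeed, none is negative if $y=0$. Otherwise, as $x\equiv3y\pmod4$, they are negative in the following ranges:
\begin{equation*}
\begin{array}{c|cccc}
&H_1&H_2&H_3&H_4\\ \hline
y>0&x<1&1<x<y+1&y+1<x\leq3y&x>3y\\
y<0&x>1&y+1<x<1&3y<x<y+1&x<3y
\end{array}
\end{equation*}
If $H_j(w)<0$, call $A_j*w$ the parent of $w$. Let $\mathcal T$ be the set of points whose chain of parents ends at the origin. Give the origin the type $(1,1)$, and transport it backwards along these chains to assign a type to each point of $\mathcal T$.

Let $w\in\mathcal T$. If $H_j(w)\neq0$, then one of $w$ and $A_j*w$ is the parent of the other. So $A_j*w\in\mathcal T$, and the two types correspond under $A_j$. The functions $H_2$ and $H_3$ have no zeros on $\Lambda$, and the only point of $\mathcal T$ with $y=0$ is the origin. Thus if $H_j(w)=0$, then either $j=4$ and $x=3y$, or $j=1$ and $w=0$. In both cases $A_j$ fixes $w$ and its type. Hence $\mathcal T=\Omega^*$, and the assignment is equivariant.

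Finally, the parent of $(6,2)$ is $(4,0)$, and neither $(4,0)$ nor $(-6,-2)$ has a parent.
\end{proof}

We now finish the proof of Theorem \ref{thm:three}. Let $g\in\Gamma$ have first column $(a,c)$. Then $a\equiv1\pmod{48}$ and $4\mid c$, so $(a,c)$ has type $(1,1)$. The group generated by the $A_j$ has the ideal quadrilateral as a fundamental domain, so it has finite index in $PGL_2(\Z)$. Every rational point is therefore equivalent to one of $\infty,0,1,3$. Since $3\nmid a$ and $a+c$ is odd, we must have $(a,c)=\pm A(1,0)$ for a product $A$ of the $A_j$. Thus $\Psi(g)=A*0$ is a point of $\Omega^*$ of type $(1,1)$.

Suppose that its second coordinate is $\pm2$. The maps $A_1$ and $A_4$ fix the type $(1,1)$, and they generate the reflections $x\mapsto\pm12-x$ of the line $y=2$. Using them, we can move $\Psi(g)$ to one of
\begin{equation*}
(6,2),\qquad(-6,-2),\qquad(2,2)=A_2*0,\qquad(-2,-2)=A_3*0.
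\end{equation*}
The first two are not in $\Omega^*$, and the last two have types $(1,-1)$ and $(-1,1)$. This contradiction completes the proof.\qed

\section{Remarks on Tranbarger's conjecture}\label{sec:remarks}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $B=2\OO+\sum_m\Z P(m)$, a finitely generated group. By Theorems \ref{thm:cong} and \ref{thm:dense}, the values of $D$ on $\Gamma_1(N)$ generate a subgroup of $B$ that maps onto $B/MB$ for every $M$. Hence they generate $B$. If $q_1$ is not a prime power, then $B=2\OO$ by Lemma \ref{lem:P}.

(i) We may assume that $q_1$ is a power of $p$, so that it is an odd prime, $4$ or $8$. By Lemma \ref{lem:P}, $(k-1)B$ is generated by $s=(2k-2)/p^r$ for some $r\geq0$, and $q_1s\in\Z$. If $s\in\Z$, take $t=s$. This covers $q_1=8$: in that case \eqref{eq:smooth} with $l=5$ shows that $L(-j,\chi_1)\in\mathcal I_2$, so $P\in\Z[x]$ by the proof of Lemma \ref{lem:P}. In the other cases $s\notin\Z$ implies $q_1\mid p^r$, and we take $t=q_1s$.

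(ii) This follows from (i) and Theorem \ref{thm:three}.

(iii) It suffices to find a pair whose image is not a group. For even $k\geq4$, take $(\chi_{-4},\chi_{-3})$. For even $j$, the Euler number $2L(-j,\chi_{-4})$ is odd. Also $L(0,\chi_{-3})=1/3$, while $L(-j,\chi_{-3})\in2\mathcal I_2$ for $j\geq1$. Hence $2P$ is an even polynomial in $\Z[x]$ with $P(0)=0$ and $2P(1)$ odd. By \eqref{eq:cong1}, $2D$ takes exactly two values modulo $4$, namely $0$ and an odd class. So its image is not a group.

For odd $k\geq5$ with $3\nmid k$, take $(\chi_{-3},\chi_8)$. For even $j$, formula \eqref{eq:Lvalue} and the von Staudt--Clausen theorem give $3(j+1)L(-j,\chi_{-3})\equiv2^{j+1}-1\equiv1\pmod3$. For odd $j$, the Kummer congruences give $L(-j,\chi_8)\equiv L(-1,\chi_8)=-1\pmod3$. Therefore
\begin{equation*}
3(k-1)P(m)\equiv-m^2\sum_{\substack{j\geq2\\ j\text{ even}}}\binom{n+1}{j+1}=-m^2(2^n-n-1)\equiv km^2\pmod3.
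\end{equation*}
So $3\widetilde S$ takes exactly two values modulo $3$, and again the image is not a group.
\end{proof}

For example, let $k=4$. For the pairs $(\chi_{-3},\chi_{-4})$ and $(\chi_{-4},\chi_{-3})$ we find $P(x)=-\frac{16}9x^2$ and $P(x)=-\frac32x^2$. The values of $\widetilde S$ therefore generate $\frac23\Z$ and $\frac32\Z$, in agreement with the table in \cite{Tr}. However, they meet only four of the nine classes of $\frac23\Z/6\Z$, and two of the four classes of $\frac32\Z/6\Z$.

\begin{thebibliography}{KMSY}

\bibitem[Ap]{Ap} T. M. Apostol, \emph{Generalized Dedekind sums and transformation formulae of certain Lambert series}, Duke Math. J. 17 (1950), 147--157.

\bibitem[BS]{BS} H. Bekki and R. Sakamoto, \emph{Harder's denominator problem for $\mathrm{SL}_2(\Z)$ and its applications}, arXiv:2403.05800.

\bibitem[Ca]{Ca} L. Carlitz, \emph{Arithmetic properties of generalized Bernoulli numbers}, J. Reine Angew. Math. 202 (1959), 174--182.

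\bibitem[He]{He} E. Hecke, \emph{Theorie der Eisensteinschen Reihen h\"oherer Stufe und ihre Anwendung auf Funktionentheorie und Arithmetik}, Abh. Math. Sem. Univ. Hamburg 5 (1927), 199--224.

\bibitem[HV]{HV} J. Heumann and V. Vatsal, \emph{Modular symbols, Eisenstein series, and congruences}, New York J. Math. 20 (2014).

\bibitem[KMSY]{KMSY} E. S. Knight, C. A. Matos, A. Sefidi and M. P. Young, \emph{The image of the generalized Dedekind sum}, arXiv:2503.09741.

\bibitem[KL]{KL} D. S. Kubert and S. Lang, \emph{Modular Units}, Springer, 1981.

\bibitem[La]{La} A. L\"ageler, \emph{The values of Dedekind sums: a proof of Girstmair's conjecture}, arXiv:2612.03767.

\bibitem[Ma]{Ma} M. Majure, \emph{Algebraic properties of the values of newform Dedekind sums}, arXiv:2208.13060.

\bibitem[Sh]{Sh} G. Shimura, \emph{Introduction to the Arithmetic Theory of Automorphic Functions}, Princeton University Press, 1971.

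\bibitem[St1]{St1} G. Stevens, \emph{The cuspidal group and special values of $L$-functions}, Trans. Amer. Math. Soc. 291 (1985), 519--550.

\bibitem[St2]{St2} G. Stevens, \emph{The Eisenstein measure and real quadratic fields}, in Th\'eorie des nombres (Qu\'ebec, 1987), de Gruyter, 1989, 887--927.

\bibitem[SVY]{SVY} T. Stucker, A. Vennos and M. P. Young, \emph{Dedekind sums arising from newform Eisenstein series}, arXiv:1907.01524.

\bibitem[Tr]{Tr} P. Tranbarger, \emph{Higher weight generalized Dedekind sums}, arXiv:2512.17139.

\end{thebibliography}

\end{document}
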